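# A short proof that the BMW algebra embeds in the HOMFLY-PT skein algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Vaz and Wagner says that Jaeger's state sum defines an injective homomorphism from the two-variable Birman–Murakami–Wenzl algebra to the HOMFLY-PT skein algebra. We prove it without expanding any Reidemeister move into states. The skein relation lets us choose the heights of the strands in a move, and for a suitable choice each side has at most one state. Injectivity follows by taking the term with the most crossings. The proof also covers the specializations $a=q^N$.

## 1. The theorem and its background

Let $\Bbbk$ be a commutative ring with units $a,q$ such that $z=q-q^{-1}$ is also a unit. Put
$$t=a^{-1}q,\qquad r=a^2q^{-1},\qquad d=(a-a^{-1})/z,\qquad \delta=(t+t^{-1})d .$$
Then
$$r=at^{-1},\qquad z(\delta-1)=r-r^{-1}.\tag{1}$$

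A *diagram* is a tangle diagram in a rectangle, with $n$ vertical ends at the top and $n$ at the bottom, up to planar isotopy. Diagrams are multiplied by stacking. For $n=2$ we use the following names:

- $\sigma$ is the crossing whose overstrand joins the bottom left to the top right, and $\bar\sigma$ is the opposite crossing;
- $1$ is the pair of vertical arcs, and $e$ is the cup above a cap.

Joining the two right ends of $\sigma$ or $\bar\sigma$ gives the curl $c_+$ or $c_-$, respectively.

The **BMW algebra** $K_n$ is spanned by unoriented diagrams, modulo these local relations:

- **(K0)** $\sigma-\bar\sigma=z(1-e)$, and a free circle equals $\delta$;
- **(K1)** $c_\pm$ equals $r^{\pm1}$ times a straight strand;
- **(K2), (K3)** the second and third Reidemeister moves.

The **HOMFLY-PT skein algebra** $H_n$ is spanned by oriented diagrams, modulo these local relations:

- $X_+-X_-=zX_0$, where $X_\pm$ are the positive and negative crossings and $X_0$ is their oriented smoothing;
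- a free circle equals $d$, and a curl of sign $\pm$ equals $a^{\pm1}$ times a straight strand;
- the second and third Reidemeister moves.

A product in $H_n$ is zero if the orientations do not match. The unit is the sum of the $2^n$ orientations of the identity diagram. Rescaling each diagram by $a^{-\mathrm{writhe}}$ gives the unframed normalization of [VW].

**Theorem.** *Jaeger's state sum $\psi$, defined in §2, is a well-defined injective homomorphism of unital algebras $K_n\to H_n$.*

For $\Bbbk=\mathbb C(a,q)$ this is the main theorem of Vaz and Wagner [VW, Theorem 1, stated in full as Theorem 3.2]. They write both algebras in terms of 4-valent graphs. Section 5 carries out that change of generators and checks that the map is the same.

### Previous proofs

For links, the state sum is due to Jaeger; see [K2, pp. 219–222]. Caprau, Heywood and Ibarra [CHI, §3] give a detailed verification for $a=q^N$, by expanding the moves into states and cancelling terms. Wu [W] deduces the version for closed graphs from Jaeger's formula. Vaz [V] interprets the formula as restriction from $\mathfrak{so}_{2N}$ to $\mathfrak{sl}_N$.

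The only argument for the embedding that I know is the one in [VW]. It expands each graph relation for each type of boundary orientation; one case of the triangle relation has 32 terms. It then proves injectivity on the free algebras of graphs and asserts that this descends to the quotients. That step requires that the relations of the target impose no additional relations on the source, which does not follow from well-definedness alone.

### What is new

1. One observation, (∗) below, replaces the expansions for all three Reidemeister moves. The only scalar identities needed are those in (1).
2. Injectivity is proved directly in the quotient algebras, by a leading-term argument.
3. The theorem holds over every $\Bbbk$ as above. In particular it holds for $a=q^N$, a case that does not follow formally from generic injectivity. This is the case that [VW] go on to compose with a separate map to $q$-Schur algebras. That separate map is not treated here.

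The proof assumes only Reidemeister's theorem and the existence of the HOMFLY-PT polynomial [F, PT]. It does not assume Jaeger's formula or the existence of the Kauffman polynomial.

Changing heights by means of a skein relation is a classical device from the descending-diagram constructions of link polynomials [LM, K1]. The description of states by edge orientations follows [W]. Lemma 2 is standard, and is proved here for completeness.

## 2. The map

For an oriented diagram $E$, let $\operatorname{rot}E$ be the total counterclockwise turning of its tangent, divided by $2\pi$. This is an integer: each maximum or minimum contributes $\pm\frac12$, and there are equally many of each. Put
$$\langle E\rangle=t^{\operatorname{rot}E}E\in H_n,$$
and extend this linearly to formal sums of oriented diagrams.

The crossings of an unoriented diagram $D$ cut it into *edges*; a circle without crossings counts as an edge. A **state** of $D$ is an orientation of the edges such that at each crossing one of the following holds:

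- both strands are oriented straight through; or
- both halves of the understrand point in, and both halves of the overstrand point out.

We call a crossing of the second kind a **jump**.

Given a state $s$, view each jump so that it looks like $\sigma$, and replace it by $z(1-e)$. The two ways of viewing it differ by a half-turn, which preserves both $1$ and $e$. Both smoothings inherit an orientation, so we obtain a formal sum $D_s$ of oriented diagrams. Define
$$\psi(D)=\sum_s\langle D_s\rangle .$$
This is invariant under planar isotopy.

A *boundary orientation* $\varepsilon$ declares $n$ of the $2n$ ends incoming and the others outgoing. Every state induces one. Let $\psi_\varepsilon(D)$ be the part of the sum coming from the states that induce $\varepsilon$.

If a diagram is cut into two pieces, a state is a pair of states that agree along the cut, and turning is additive. Hence $\psi(DD')=\psi(D)\psi(D')$. Clearly $\psi$ also preserves the unit.

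Write $A\equiv B$ when $\psi(A)=\psi(B)$. The same cutting argument shows that a relation $A\equiv B$ remains true inside any larger diagram. So it suffices to check (K0)–(K3) in their own small rectangles.

## 3. The map is well defined

The definition of a state has the following immediate consequence.

> **(∗)** If an edge enters a crossing along the overstrand, that crossing is not a jump, and both strands are oriented straight through it.

Let $S$ be a system of $n$ simple arcs in general position, joining the $2n$ ends in pairs. A total order $h$ on the arcs gives a *layered* diagram $S_h$, in which higher arcs pass over lower ones.

For a diagram $D$ without closed components, let $D^\varepsilon$ be $D$ with its arcs oriented according to $\varepsilon$. Put $D^\varepsilon=0$ if this is impossible.

**Lemma 1.** *For every $\varepsilon$ there is an order $h$, depending only on $\varepsilon$ and on how $S$ pairs the ends, such that $\psi_\varepsilon(S_h)=\langle S_h^\varepsilon\rangle$.*

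*Proof.* Suppose that in some state the top arc has an incoming end. Follow the arc from that end. By (∗) it meets no jump, so its other end is outgoing.

If some arc has two incoming ends under $\varepsilon$, put it on top. Then there is no state, and both sides are zero.

Otherwise every arc has exactly one incoming end, and any order works. Indeed, the top arc meets no jump, so erasing it leaves a state of the remaining layered diagram. By induction there are no jumps at all, and the only state is $S_h^\varepsilon$. ∎

We now check the four relations in order.

**(K0).** A circle has two states, which contribute $td+t^{-1}d=\delta$. For the skein relation, fix $\varepsilon$.

Suppose the two incoming ends are adjacent. Then $\sigma$ and $\bar\sigma$ become oriented crossings of opposite signs, and exactly one of $1,e$ can be oriented. It is their smoothing $X_0$, namely $1$ if $\sigma$ is positive and $e$ if $\sigma$ is negative. The three diagrams have the same rotation number, so the relation reduces to $X_+-X_-=zX_0$.

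Suppose the two incoming ends are opposite. Then exactly one of $\sigma,\bar\sigma$ has a state, and it is a jump. By definition it contributes $z\langle 1^\varepsilon-e^\varepsilon\rangle$ for $\sigma$, or $z\langle e^\varepsilon-1^\varepsilon\rangle$ for $\bar\sigma$. Either way the relation holds.

**(K1).** Let $I$ be the straight strand. By (K0) and (1),
$$c_+-c_-\equiv z(\delta-1)I=(r-r^{-1})I,\qquad\text{so}\qquad c_+-rI\equiv c_--r^{-1}I .$$
For each $\varepsilon$ it therefore suffices to check one of the two curls. Choose the one that is entered along its overstrand. By (∗) it has just one state.

For the upward orientation this curl is $c_+$. Its loop runs clockwise, so it contributes the factor $at^{-1}=r$. For the downward orientation it is $c_-$. Its loop runs counterclockwise, so it contributes $a^{-1}t=r^{-1}$.

**(K2).** The two layerings of a bigon are $\sigma\bar\sigma$ and $\bar\sigma\sigma$. By (K0) and (K1),
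$$\sigma\bar\sigma-\bar\sigma\sigma\equiv z(\sigma e-e\sigma)\equiv z(r^{-1}e-r^{-1}e)=0 .$$
So for each $\varepsilon$ we may use the layering $S_h$ given by Lemma 1. The second Reidemeister move holds in $H_2$ and preserves rotation number. Hence
$$\psi_\varepsilon(S_h)=\langle S_h^\varepsilon\rangle=\langle 1^\varepsilon\rangle=\psi_\varepsilon(1).$$

**(K3).** Let $S$ and $S'$ be the systems of three arcs before and after the triangle move. They pair the ends in the same way. The third Reidemeister moves are $S_h\leftrightarrow S'_h$, for the six orders $h$. We claim that
$$\psi(S_h)-\psi(S'_h)\quad\text{does not depend on }h.\tag{2}$$

It suffices to exchange two arcs that are consecutive in $h$. This switches their crossing in both diagrams. By (K0), the difference in (2) changes by
$$\pm z\,\psi\big((A-A')-(B-B')\big),$$
where $A,B$ are the two smoothings of that crossing in $S_h$, and $A',B'$ are the corresponding smoothings in $S'_h$.

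The remaining arc lies above both exchanged arcs or below both. It therefore slides across one smoothing by a planar isotopy, and across the other by two second Reidemeister moves. By (K2), $A\equiv A'$ and $B\equiv B'$. This proves (2).

Now fix $\varepsilon$ and take the order $h$ of Lemma 1, which serves for both $S$ and $S'$. The third Reidemeister move holds in $H_3$ and preserves rotation number. Hence
$$\psi_\varepsilon(S_h)=\langle S_h^\varepsilon\rangle=\langle (S'_h)^\varepsilon\rangle=\psi_\varepsilon(S'_h).$$
By (2), the two outer terms are then equal for every order.

Thus $\psi\colon K_n\to H_n$ is an algebra homomorphism.

## 4. The map is injective

For a pairing $m$ of the $2n$ ends, let $|m|$ be the number of pairs of its chords whose ends alternate around the boundary. Any diagram with pairing $m$ has at least $|m|$ crossings. Fix a layered diagram $T_m$ with pairing $m$ and exactly $|m|$ crossings. For example, identify the rectangle with a round disc and use straight chords in general position.

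The next lemma is standard. Part (b) is due to Turaev [T] and, independently, Morton and Traczyk; see [B, Theorem 1.2]. The determinant argument is the usual one, used for the BMW algebra in [M].

**Lemma 2.**

(a) *In $K_n$, a diagram with $c$ crossings is a linear combination of the $T_m$ with $|m|\le c$. The same holds in $H_n$, using all orientations of the $T_m$.*

(b) *The oriented $T_m$ form a basis of $H_n$.*

*Proof.* (a) Use induction on $c$. Switching a crossing changes a diagram by a combination of diagrams with fewer crossings. So we may assume that the diagram is descending, with its arcs in the same height order as in $T_m$ and its closed components below them. Here $m$ is its pairing, so $|m|\le c$. Such a tangle is isotopic to $T_m$ together with a split unlink. By Reidemeister's theorem and the relations, it is a scalar multiple of $T_m$.

(b) The algebra $H_n$ is defined over $\mathbb Z[a^{\pm1},z^{\pm1}]$, and bases survive change of scalars. So it suffices to prove independence over this domain. The relations preserve the boundary orientation, so we fix it.

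For two oriented diagrams $E,E'$ from our list, reflect $E'$, reverse its arrows, and glue it to $E$ along all $2n$ ends. The resulting link has $\ell(E,E')\le n$ components, with equality exactly when $E=E'$. Let $G(E,E')$ be its framed HOMFLY-PT polynomial, normalized so that a circle has value $d$. Each $G(-,E')$ extends to a linear functional, so it suffices to show that $\det G\ne0$.

Put $a=q^N$ and let $q\to1$. Then $a\to1$, $z\to0$ and $d\to N$, so the induction in (a) gives $G(E,E')\to N^{\ell(E,E')}$. For large $N$ this limit matrix is strictly diagonally dominant. Hence $\det G\neq0$. ∎

**Proof of injectivity.** The states of $T_m$ without jumps are its orientations, and each jump removes a crossing. So
$$\psi(T_m)=\sum_{E\text{ an orientation of }T_m}t^{\operatorname{rot}E}E\;+\;\big(\text{terms with fewer than }|m|\text{ crossings}\big).\tag{3}$$

Let $0\ne x\in K_n$. By Lemma 2(a), write $x=\sum_m\lambda_mT_m$. Choose $m$ with $\lambda_m\neq0$ and $|m|$ maximal, and choose an orientation $E$ of $T_m$. By (3) and Lemma 2, the coefficient of the basis element $E$ in $\psi(x)$ is $\lambda_mt^{\operatorname{rot}E}$. This is nonzero because $t$ is a unit. The Theorem is proved. ∎

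The case $n=0$ recovers the existence of the Kauffman polynomial together with Jaeger's formula. The last paragraph also recovers the known fact [M] that the $T_m$ form a basis of $K_n$.

## 5. Translation into graphs

This section only identifies our statement with the graph formulation in [VW]. The change of generators is due to Kauffman and Vogel [KV], and we include its verification. Put
$$[a^j,k]=\frac{a^jq^k-a^{-j}q^{-k}}{z},\qquad [2]=q+q^{-1},$$
$$\kappa=[a^2,-2]+[2]=d\,(q^2a^{-1}+q^{-2}a),\qquad \gamma=[a^2,-3]+1,\qquad \xi=[a^2,-4].$$
We have corrected three misprints in the arXiv text of [VW]: the sign of $k$ in $[a^j,k]$, the exponent of $a$ in $\gamma$, and the exponent of $q$ in $r$.

### The source

The algebra $\mathrm{BMW}_n(a,q)$ of [VW] is spanned by planar 4-valent graphs. Write $\rho$ for a vertex, and let a subscript $i$ mean "on strands $i,i+1$". A circle equals $\delta$, and the other relations are:

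- **(G1)** joining two adjacent ends of $\rho$ gives $\kappa I$;
- **(G2)** $\rho^2=[2]\rho+\gamma e$;
- **(G3)** $\rho_1\rho_2\rho_1+\rho_2+\rho_1e_2+e_2\rho_1+\xi e_2=\rho_2\rho_1\rho_2+\rho_1+\rho_2e_1+e_1\rho_2+\xi e_1$.

The invertible substitution
$$\sigma=q\,1+q^{-1}e-\rho,\qquad \bar\sigma=q^{-1}1+q\,e-\rho$$
identifies the span of graphs with the span of diagrams modulo the skein relation. Indeed, that relation says exactly that $\rho$ is invariant under a quarter-turn. We compare the remaining relations in order, each time assuming the earlier ones.

First, (K1) is equivalent to (G1), because $q^{\pm1}\delta+q^{\mp1}-\kappa=r^{\pm1}$.

Next, since $\gamma=[2]\kappa-\delta-q^2-q^{-2}$, both $\sigma\bar\sigma-1$ and $\bar\sigma\sigma-1$ equal $\rho^2-[2]\rho-\gamma e$. So (K2) is equivalent to (G2).

Finally, the proof of (2) shows that all third moves are equivalent to $\sigma_1w=w\sigma_2$, where $w=\sigma_2\sigma_1$. Since $e_1w=e_1e_2=we_2$ by (K2), this is equivalent to $\rho_1w=w\rho_2$. Planar isotopy gives $\rho_1e_2e_1=\rho_2e_1$, and hence $\rho_1\rho_2e_1=[2]\rho_2e_1+\gamma e_1$ by (G2). Using $\xi=[2]\gamma-\kappa$, we get
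$$\rho_1w=\rho_1\rho_2\rho_1-\rho_1+\rho_1e_2-\rho_2e_1-\xi e_1-\big(q\rho_1\rho_2+q^{-1}\rho_1e_2\rho_1\big).$$
A half-turn reverses products and exchanges the subscripts. It takes $\rho_1w$ to $w\rho_2$, and it fixes both graphs in the parentheses. So $\rho_1w=w\rho_2$ is exactly (G3). Thus $\mathrm{BMW}_n(a,q)=K_n$.

### The target

The algebra $\mathrm{Skein}_n(a,q)$ of [VW] is spanned by planar graphs whose vertices $b$ are oriented like crossings. A circle equals $d$. Substitute $X_\pm=q^{\pm1}X_0-b$, which again absorbs the skein relation. The other relations of $H_n$ become the defining graph relations, as follows.

| Relation in $H_n$ | Graph relation | Identity used |
|---|---|---|
| curls | a vertex with a loop equals $[a,-1]\,I$ | $q^{\pm1}d-[a,-1]=a^{\pm1}$ |
| parallel second moves | $b^2=[2]b$ | $(q-b)(q^{-1}-b)=1+b^2-[2]b$ |
| antiparallel second moves | the bigon equals $1+[a,-2]\,e$ | $[2][a,-1]-d=[a,-2]$ |
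| positive braid relation | $b_1b_2b_1+b_2=b_2b_1b_2+b_1$ | $(q-b_1)(q-b_2)(q-b_1)+b_1b_2b_1-b_1$ is symmetric in $1,2$ |

As usual, the other oriented third moves follow from the braid relation and the second moves; see [B, §1.1]. Thus $\mathrm{Skein}_n(a,q)=H_n$.

### The map

Apply the rule of §2 to $\rho=q\,1+q^{-1}e-\sigma$. Up to rotation, a vertex has two boundary orientations.

- If both sides point up, we get $qX_0-X_+=b$.
- If the left side points up and the right side points down, then $\sigma$ has no state. We get $q\,1+q^{-1}e$, where the arcs of $1$ turn left and those of $e$ turn right.

So $\psi$ sends a graph $\Gamma$ to
$$\sum_{\vec\Gamma}(a^{-1}q)^{\operatorname{rot}\vec\Gamma}\,\operatorname{wt}(\vec\Gamma)\,\vec\Gamma .$$
The sum runs over the coherently oriented resolutions of $\Gamma$, and $\operatorname{wt}$ is a product of local weights. Each vertex becomes an oriented vertex with weight $1$, two left turns with weight $q$, or two right turns with weight $q^{-1}$. The rotation number is computed after smoothing the remaining vertices. This is the Jaeger homomorphism of [VW, §3.2].

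## References

[B] J. Brundan, *Representations of the oriented skein category*, arXiv:1712.08953.

[CHI] C. Caprau, D. Heywood, D. Ibarra, *On a state model for the SO(2n) Kauffman polynomial*, Involve 7 (2014); arXiv:1304.4665.

[F] P. Freyd, D. Yetter, J. Hoste, W. B. R. Lickorish, K. Millett, A. Ocneanu, *A new polynomial invariant of knots and links*, Bull. Amer. Math. Soc. 12 (1985), 239–246.

[K1] L. H. Kauffman, *An invariant of regular isotopy*, Trans. Amer. Math. Soc. 318 (1990), 417–471.

[K2] L. H. Kauffman, *Knots and Physics*, World Scientific, 1991.

[KV] L. H. Kauffman, P. Vogel, *Link polynomials and a graphical calculus*, J. Knot Theory Ramifications 1 (1992), 59–104.

[LM] W. B. R. Lickorish, K. C. Millett, *A polynomial invariant of oriented links*, Topology 26 (1987), 107–141.

[M] H. R. Morton, *A basis for the Birman–Wenzl algebra* (based on joint work with A. J. Wassermann), arXiv:1012.3116.

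[PT] J. H. Przytycki, P. Traczyk, *Invariants of links of Conway type*, Kobe J. Math. 4 (1987), 115–139.

[T] V. G. Turaev, *Operator invariants of tangles, and R-matrices*, Math. USSR-Izv. 35 (1990), 411–444.

[V] P. Vaz, *On Jaeger's HOMFLY-PT expansions, branching rules and link homology: a progress report*, arXiv:1309.1616.

[VW] P. Vaz, E. Wagner, *A remark on BMW algebra, q-Schur algebras and categorification*, arXiv:1203.4628.

[W] H. Wu, *On the Kauffman–Vogel and the Murakami–Ohtsuki–Yamada graph polynomials*, arXiv:1107.5333.
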